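\documentclass[prd,nofootinbib,eqsecnum,tightenlines]{revtex4}
\usepackage{amsmath,amsfonts,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title{Spectral lines from macroscopic black holes in loop quantum gravity:\\ Puncture statistics, area bands and the Barbero-Immirzi parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
When transitions between horizon states are weighted by the entropy, lines are expected in the radiation of a loop quantum black hole only near the Planck mass. We show that in holographic models they can persist at arbitrarily large masses. For fermionic punctures, the limiting spectrum is the Hawking one multiplied by a periodic function, with period $\pi\gamma T_H$ and relative amplitude close to 32\%. The exact area spectrum is used and no selection rule is assumed. We also treat the other usual statistics and obtain the damping laws of the underlying area bands when these do not survive.
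\end{abstract}

\maketitle

\section{Introduction}

A typical Hawking quantum changes the area of a black hole (BH) by a few Planck units, whatever its mass. An equally spaced area spectrum would therefore produce lines even for macroscopic BHs \cite{BM}. In loop quantum gravity (LQG) the area eigenvalues become extremely dense, and it was concluded long ago that the effect is absent \cite{BCR}.\\

The status report \cite{BMM} distinguishes two perspectives. In the global one, any lower area level can be reached, with a probability set by its number of states. Lines then appear only at the end of the evaporation, both for the standard counting \cite{B11} and for the holographic counting simulated in \cite{BCNP}. The bands found in the standard degeneracy spectrum of small BHs were once a candidate for a macroscopic signal \cite{DPFB}, but the analyses of \cite{BV,CB} indicate that they fade as the area grows. In the local perspective \cite{B16}, lines do survive, at the price of postulating that a single puncture changes at each emission.

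Other proposals rely on area eigenstates excluded by the isolated horizon conditions \cite{Ansari}, or on transitions between most probable configurations, without a calculation of the line widths \cite{Majhi}. Recent work on the evaporation of effective LQG metrics \cite{BBBD,Lut} concerns the smooth envelope of the spectrum.\\

In this article, we show that lines can survive within the global perspective itself. We use the holographic models of Ghosh, Noui and Perez \cite{GNP} and the transition rule of \cite{BCNP}. To our knowledge, this is the first derivation of such lines, with their profile, from the exact $\sqrt{j(j+1)}$ spectrum without any restriction on the transitions. We first recall the models. We then compute the density of states at Planckian resolution, deduce the emitted spectrum, and finally discuss its detection.

\section{Basics of holographic black holes}

We use Planck units and write the horizon area as $A=4\pi\gamma x$, where $\gamma$ is the Barbero-Immirzi parameter. A puncture of spin $j$, labelled by $n=2j+1\geq2$, contributes to $x$ the amount
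\be
a_n=\sqrt{n^2-1}=n-d_n,\qquad \frac1{2n}<d_n<\frac1{2n-1}.
\label{defect}
\ee
The defects $d_n=1/(2n)+O(n^{-3})$ are all irrational. They are dropped in \cite{GNP}, which is harmless for the leading terms of the entropy. Here they determine the shape of the lines.\\

Punctures are indistinguishable, and each configuration carries a matter degeneracy $e^{A/4}=e^{\pi\gamma x}$. The number of states in $dx$ is thus $e^{\pi\gamma x}\mu(dx)$, where the discrete measure $\mu$ counts puncture configurations:
\be
Z(z)=\int e^{-zx}\mu(dx)=\prod_{n\geq2}G(e^{-za_n})^{n^\nu},\qquad
G(r)=\begin{cases}1+\zeta r&\text{Fermi }(\eta=1),\\ e^{\zeta r}&\text{Boltzmann }(\eta=0),\\ (1-\zeta r)^{-1}&\text{Bose }(\eta=-1).\end{cases}
\ee
The models of \cite{GNP} have $\nu=0$ and $\zeta=1$. We also allow a fixed fugacity $0<\zeta\leq1$ (chemical potentials are studied in \cite{Asin}), and the choice $\nu=1$, which gives each spin $2j+1$ sublevels. Three classes will be considered:
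\begin{itemize}
\item[I.] $\nu=0$ and $(\eta,\zeta)\neq(-1,1)$. This includes the Fermi and Boltzmann models of \cite{GNP}.
\item[II.] $\nu=1$ and $(\eta,\zeta)\neq(-1,1)$.
\item[III.] $\nu=0$ and $\zeta=1$, with either Bose statistics, as in \cite{BCNP}, or the mixed statistics suggested in \cite{GNP}. In the mixed case $G$ is bosonic for odd $n$ and fermionic for even $n$.
\end{itemize}

Following \cite{BCNP}, a Schwarzschild BH jumps from $x$ to $x-y$ with probability
\be
P_x(dy)\propto g_x(y)\,\mu(x-dy),\qquad g_x(y)=\Gamma\,e^{-\pi\gamma y},\qquad y>0,
\label{rule}
\ee
where $\Gamma$ contains the greybody and phase space factors. Since $A=16\pi M^2$ and $T_H=1/(8\pi M)$, the emitted energy is
\be
\omega=\pi\gamma T_H\,y\,[1+O(y/x)].
\label{energy}
\ee
We need only the following properties: $0\leq g_x(y)\leq Ce^{-cy}$, and $g_x\to g$ locally uniformly as $x\to\infty$, where $g$ is continuous, positive for $y>0$ and zero for $y\leq0$. They hold for massless species, for which $\Gamma$ depends on $M\omega$ alone, vanishes at zero frequency and grows polynomially. They still hold if the exponential is replaced by a Planck factor. We normalize $\int g=1$. The function $g$ is the Hawking spectrum, which is obtained if $\mu$ is replaced by a smooth density.

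\section{Area bands}

\subsection{Survival and damping}

Let $\beta=\beta(x)$ solve $-(\ln Z)'(\beta)=x$, and let $\sigma^2=(\ln Z)''(\beta)$. The usual smooth density of configurations is $\rho(x)=Z(\beta)e^{\beta x}/(\sqrt{2\pi}\sigma)$. The fine structure around $x$ is described by
\be
\mu_x(dy)=\frac{e^{-\beta y}\mu(x+dy)}{\rho(x)}.
\ee
To isolate its harmonics, we use the window $\chi(y)={\rm sinc}^2(y/2)+{\rm sinc}^2((y+\pi)/2)$, with ${\rm sinc}\,t=\sin t/t$. Its Fourier transform $\hat\chi(t)=\int\chi(y)e^{-ity}dy$ is supported in $[-1,1]$. Moreover $\chi\asymp(1+y^2)^{-1}$, where $\asymp$ means that the ratio stays between two positive constants. The visibility of the $k$-th harmonic is
\be
V_k(x)=\frac{\left|\int\chi(y)e^{2\pi iky}\mu_x(dy)\right|}{\int\chi(y)\mu_x(dy)}.
\ee
For classes I and II, we set $m_0=\zeta/(1+\eta\zeta)$, $v_0=\zeta/(1+\eta\zeta)^2$ and
\be
c_k=\prod_{n\geq2}e^{2\pi ikm_0d_n}\,\frac{G(e^{-2\pi ikd_n})}{G(1)}.
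\label{ck}
\ee

\noindent{\bf Theorem 1.} {\it For fixed $k\geq1$ and $x\to\infty$,}
\begin{align}
V_k&\to|c_k|>0&&\text{(class I)},\label{VI}\\
V_k&\asymp x^{-\pi^2v_0k^2/6}&&\text{(class II)},\\
\ln V_k&\sim-\pi(3k^2x/2)^{1/4}&&\text{(class III, Bose)},\\
\ln V_k&\sim-\tfrac{\pi}{2}(2k^2x)^{1/4}&&\text{(class III, mixed)}.\label{VIII}
\end{align}
{\it In addition, for every continuous $h$ with $(1+y^2)h(y)$ bounded,}
\be
\int h(y)\mu_x(dy)=\int h(y)f(\theta(x)+y)\,dy+o(1).
\label{llt}
\ee
{\it In classes II and III, $f=1$. In class I, $f$ is a non-constant analytic probability density on the circle $\mathbb{R}/\mathbb{Z}$ and, for some constant $\theta_0$,}
\be
f(\theta)=\sum_{k\in\mathbb{Z}}c_ke^{-2\pi ik\theta},\qquad \theta(x)=x+\frac{m_0}{4}\ln(1+x)+\theta_0.
\ee

The mechanism is the following. If $s_n$ punctures carry the label $n$, the area is an integer minus the total defect $D=\sum d_ns_n$. In class I the mean of $D$ diverges logarithmically, but its variance stays finite because $\sum d_n^2<\infty$. The bands therefore drift without spreading. The levels are dense, but they are not evenly distributed.

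Closely related facts are known for integer partitions. Bridges \cite{Bridges} showed that the centered sum of reciprocal parts of a partition into distinct parts tends to a random harmonic series \cite{Schmuland}. Repeated parts are treated in \cite{KK}. The proof below does not use these results. It combines the representation by independent occupation numbers \cite{Fristedt} with the classical use of band-limited test functions in local limit theorems \cite{Breiman}. The constants $c,C>0$ may depend on the model and on $k$, but not on $x$.

\subsection{The characteristic function}

Under the probability law $e^{-\beta X}\mu(dX)/Z(\beta)$, the occupation numbers are independent. The area $X$ has mean $x$, variance $\sigma^2$ and characteristic function $\varphi(t)=Z(\beta-it)/Z(\beta)$. The measure $\mu_x$ is $\sqrt{2\pi}\sigma$ times the law of $X-x$. The mean and variance of the occupation of one sublevel are
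\be
m(w)=\frac{\zeta e^{-w}}{1+\eta\zeta e^{-w}},\qquad v(w)=\frac{\zeta e^{-w}}{(1+\eta\zeta e^{-w})^2},
\ee
evaluated at $w=\beta a_n$. Riemann sums give
\be
x=\sum n^\nu a_nm(\beta a_n)\sim\beta^{-2-\nu}\int_0^\infty w^{1+\nu}m(w)dw,\qquad \sigma^2=\sum n^\nu a_n^2v(\beta a_n)\asymp\beta^{-3-\nu}.
\label{moments}
\ee
In the mixed case, the integral is averaged over the two statistics. Thus $\beta\to0$ and $\sigma\beta\to\infty$. In class III, $\beta\sim\pi/\sqrt{6x}$ (Bose) or $\beta\sim\pi/\sqrt{8x}$ (mixed). A direct calculation also gives, for $w>0$ and real $\alpha$,
\be
\left|\frac{G(e^{-w+i\alpha})}{G(e^{-w})}\right|^2=\Phi\left(4v(w)\sin^2\frac\alpha2\right),
\label{modulus}
\ee
with $\Phi(t)=1-t$, $e^{-t}$ and $(1+t)^{-1}$ for $\eta=1$, $0$ and $-1$ respectively. Three estimates are needed.\\

First, $\varphi$ is concentrated near the multiples of $2\pi$. Let $t=2\pi k+u$ with $|u|\leq\pi$, and let $L=\lceil1/\beta\rceil$. For $L<n\leq2L$ and small $\beta$, we have $1\leq\beta a_n\leq3$. By Eq.~(\ref{modulus}), each of these sublevels contributes to $|\varphi(t)|$ a factor at most $\exp[-c\sin^2(ta_n/2)]$. All other factors are at most one. Since $ta_n=un-td_n$ modulo $2\pi$,
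\be
\sin^2\frac{ta_n}2\geq\frac12\sin^2\frac{un}2-\frac{t^2d_n^2}{4}.
\ee
The sum of $n^\nu t^2d_n^2$ over these levels is bounded, while
\be
\sum_{L<n\leq2L}\sin^2\frac{un}2\geq\frac L2\left(1-\left|\frac{\sin(Lu/2)}{L\sin(u/2)}\right|\right)\geq cL\min(L^2u^2,1).
\ee
It follows that
\be
|\varphi(2\pi k+u)|\leq C\exp[-c\sigma^2\min(u^2,\beta^2)],\qquad|u|\leq\pi.
\label{tail}
\ee

Second, $\varphi$ is Gaussian near zero. The function $\ln Z$ is analytic for ${\rm Re}\,z>0$, and $|m(w)|\leq(e^{{\rm Re}\,w}-1)^{-1}$. Hence $|(\ln Z)'|\leq C\beta^{-2-\nu}$ on the disc $\mathcal D=\{|z-\beta|\leq\beta/2\}$. Cauchy's inequality bounds the third derivative of $\ln Z$ by $C\sigma^2/\beta$ for $|z-\beta|\leq\beta/4$, so that
\be
\varphi(u)e^{-iux}=\exp\left[-\frac{\sigma^2u^2}2+O\left(\frac{\sigma^2|u|^3}\beta\right)\right],\qquad|u|\leq\beta/4.
\label{gauss}
\ee

Third, we compare the peak at $2\pi k$ with the one at zero. Let $\Delta_k(z)=\ln Z(z-2\pi ik)-\ln Z(z)$ and $\alpha_n=2\pi kd_n$. Then
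\be
\varphi(2\pi k+u)=\varphi(u)e^{\Delta_k(\beta-iu)},\qquad
\Delta_k'(z)=\sum n^\nu a_n\,[m(za_n)-m(za_n+i\alpha_n)].
\ee
With $w=za_n$, the bracket equals
\be
\frac{\zeta e^{-w}(1-e^{-i\alpha_n})}{(1+\eta\zeta e^{-w})(1+\eta\zeta e^{-w-i\alpha_n})}.
\label{bracket}
\ee
If $(\eta,\zeta)\neq(-1,1)$, the denominator is bounded away from zero, uniformly in $n$, in $z\in\mathcal D$ and in small $\beta$. This is immediate for $\eta=0$ or $\zeta<1$. For $\eta=\zeta=1$, note that $|{\rm Im}\,w|\leq{\rm Re}\,w$, and distinguish three cases:
\begin{itemize}
\item If ${\rm Re}\,w\geq1/2$, both factors have modulus at least $1-e^{-1/2}$.
\item If ${\rm Re}\,w<1/2$ and $|\alpha_n|\leq1$, both exponentials have a positive real part.
\item For the finitely many $n$ with $|\alpha_n|>1$, the denominator tends to $2(1+e^{-i\alpha_n})$, which is nonzero because $d_n$ is irrational.
\end{itemize}
The bracket is therefore $O(e^{-\beta a_n/2}/n)$, and these levels contribute $O(\beta^{-1-\nu})$ to $\Delta_k'$.

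For the bosonic levels of class III, the bound on $m$ and Eq.~(\ref{bracket}) show that the bracket is at most $C\min(\beta^{-1}n^{-1},\beta^{-2}n^{-3})$ in modulus. Their contribution is at most $C\sum\min(\beta^{-1},\beta^{-2}n^{-2})=O(\beta^{-3/2})$. Comparing with Eq.~(\ref{moments}), and using Cauchy's inequality again, we obtain in all classes
\be
|\Delta_k'(z)|\leq C\sigma,\qquad|\Delta_k''(z)|\leq C\sigma/\beta,\qquad|z-\beta|\leq\beta/4.
\label{delta}
\ee
The ratio $b_k=\Delta_k'(\beta)/\sigma$ is thus bounded. In class I it tends to zero.

\subsection{Height of the peaks}

We now evaluate $R_k=\varphi(2\pi k)=\langle e^{-2\pi ikD}\rangle$ for $k\geq1$. One has $R_0=1$ and $R_{-k}=\overline{R_k}$.\\

In class I, the variance of $\sum_{n>n_0}d_ns_n$ is $O(1/n_0)$, uniformly in $\beta$. Each $s_n$ converges in law, together with its mean, to a variable $s_n^\infty$ with generating function $G(r)/G(1)$. Hence $D-\langle D\rangle$ converges in law to the sum of independent terms $Y=\sum d_n(s_n^\infty-m_0)$, and $\langle e^{-2\pi ikY}\rangle=c_k$.

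To find the mean, we use $d_n=1/(2n)+O(n^{-3})$ and the Riemann sum
\be
\sum_n\frac{m(\beta a_n)-m_0{\bf 1}_{\beta n\leq1}}{n}\to\int_0^\infty\frac{m(w)-m_0{\bf 1}_{w\leq1}}{w}\,dw.
\label{riemann}
\ee
They give $\langle D\rangle=\frac{m_0}2\ln(1/\beta)+{\rm const}+o(1)=\frac{m_0}4\ln x+\theta_0+o(1)$. Therefore
\be
R_ke^{-2\pi ikx}=c_ke^{-2\pi ik\theta(x)}+o(1).
\label{RI}
\ee
By Eq.~(\ref{modulus}), $|c_k|^2=\prod_n\Phi(4v_0\sin^2\pi kd_n)$. No factor vanishes, since $d_n$ is irrational and $4v_0\leq1$ for fermions. The factors are $1-O(n^{-2})$, so $c_k\neq0$. For $n>k$, Eq.~(\ref{defect}) gives $\pi kd_n<\pi/2$ and $\sin\pi kd_n\geq k/n$. Hence $|c_k|\leq\exp[-c'k^2/(k+1)]$, with $c'>0$ independent of $k$. The series $f$ is therefore analytic, and it is the density of $-Y$ modulo one.\\

In class II, we expand $\ln\Phi$ to first order, with summable remainders. Equation (\ref{riemann}), with $v$ in place of $m$, then yields
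\be
\ln|R_k|^2=\sum_nn\ln\Phi\left(4v(\beta a_n)\sin^2\pi kd_n\right)=-\pi^2k^2\sum_n\frac{v(\beta a_n)}n+O(1)=\pi^2k^2v_0\ln\beta+O(1).
\label{RII}
\ee

In class III, the fermionic factors have a nonzero limit in modulus, as above. The bosonic ones give
\be
\ln|R_k|=-\frac12\sum_{n\ {\rm bosonic}}\ln\left(1+\frac{\sin^2\pi kd_n}{\sinh^2(\beta a_n/2)}\right)+O(1).
\ee
Set $n=t\sqrt{\pi k/\beta}$. The fraction tends to $t^{-4}$ and is bounded by $Ct^{-4}$. Since $\int_0^\infty\ln(1+t^{-4})dt=\pi\sqrt2$, dominated convergence gives
\be
\ln|R_k|\sim-\pi\sqrt{\frac{\pi k}{2\beta}}
\label{RIII}
\ee
for Bose statistics, and half of this value for mixed statistics. In all three classes, $|R_k|\geq\exp(-C\beta^{-1/2})$.

\subsection{Inversion}

Let $h$ be continuous and integrable, with $\hat h$ compactly supported. Fourier inversion expresses $\int h\,d\mu_x$ as a finite sum over $k$ of the integrals
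\be
I_k=\frac\sigma{\sqrt{2\pi}}\int_{-\pi}^\pi\hat h(2\pi k+u)\,\varphi(2\pi k+u)\,e^{-i(2\pi k+u)x}du.
\ee
By Eq.~(\ref{tail}), the range $|u|>\beta/4$ contributes $O(\sigma e^{-c/\beta})=o(|R_k|)$. In the remaining range, put $u=\xi/\sigma$. By Eqs.~(\ref{gauss}) and (\ref{delta}), at fixed $\xi$,
\be
\frac{\varphi(2\pi k+u)e^{-iux}}{R_k}=e^{-\xi^2/2-ib_k\xi}+o(1).
\ee
The modulus of the left-hand side is at most $Ce^{-c\xi^2+C|\xi|}$, by Eq.~(\ref{delta}) and Eq.~(\ref{tail}) with $k=0$. Dominated convergence now gives
\be
I_k=R_ke^{-2\pi ikx}\left[\hat h(2\pi k)e^{-b_k^2/2}+o(1)\right].
\label{arc}
\ee
For $h=\chi e^{2\pi iky}$ only one such integral is present, so $V_k\sim|R_ke^{-b_k^2/2}|$. Equations (\ref{VI})--(\ref{VIII}) follow from Eqs.~(\ref{moments}), (\ref{RI}), (\ref{RII}) and (\ref{RIII}).

Summing Eq.~(\ref{arc}) over $k$ proves Eq.~(\ref{llt}) for band-limited $h$. For the general case, it is enough to consider sequences $x\to\infty$ along which $\theta(x)$ has a limit $\theta_\infty$ modulo one. In classes II and III we may take $\theta(x)=x$. The functions $\chi e^{ity}$ are band-limited for every $t$. By L\'evy's continuity theorem, the finite measures $\chi\mu_x$ converge weakly to $\chi(y)f(\theta_\infty+y)dy$. Integrating the bounded continuous function $h/\chi$ completes the proof of Theorem 1.

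\section{Modified Hawking spectrum}

\subsection{Many successive emissions}

Bands in the density of states do not automatically give lines. The position of the BH within a band changes at each emission, and this could average the pattern out. We show that it does not. Define
\be
K(\theta)=\sum_{l\in\mathbb{Z}}g(\theta+l),\qquad\kappa=\frac{\max K}{\min K},\qquad F(y)=1+2\sum_{k\geq1}|c_k|^2\cos2\pi ky.
\ee
The function $K$ is continuous and positive, and has mean one.\\

\noindent{\bf Theorem 2.} {\it Let a BH start from $x_0$ and evolve according to Eq.~(\ref{rule}). Let $y_1,\dots,y_N$ be its jumps until its area first falls below $x_*$. If $x_*\to\infty$ and $x_0-x_*\to\infty$, then for every bounded continuous $\psi$,}
\be
\frac1N\sum_{i=1}^N\psi(y_i)\to\int_0^\infty\psi(y)\,g(y)W(y)\,dy
\label{spectrum}
\ee
{\it in probability. In classes II and III, $W=1$. In class I, $W$ is analytic, satisfies $W(y+1)=W(y)$, and is not constant, whatever $\gamma$ and $g$. Moreover,}
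\be
\kappa^{-2}F\leq W\leq\kappa^2F.
\label{sandwich}
\ee

We first consider a single jump. Equation (\ref{rule}) reads $P_x(dy)\propto g_x(y)e^{-\beta y}\mu_x(-dy)$. Our assumptions imply that $(1+y^2)|g_xe^{-\beta y}-g|\to0$ uniformly. By Eq.~(\ref{llt}), along any sequence $x\to\infty$ with $\theta(x)\to\theta$ modulo one, $P_x$ converges weakly to the density
\be
q(\theta,y)=\frac{g(y)f(\theta-y)}{\Lambda(\theta)},\qquad\Lambda(\theta)=\int_0^1K(\theta-\theta')f(\theta')d\theta'.
\label{onestep}
\ee
In particular, the jumps are tight as $x\to\infty$. Also, $\theta(x-y)=\theta(x)-y+o(1)$ uniformly for bounded $y$.

The limiting phase thus follows a Markov chain on the circle, with kernel
\be
p(\theta,\theta')=\frac{K(\theta-\theta')f(\theta')}{\Lambda(\theta)}.
\ee
As $\min K\leq\Lambda\leq\max K$, we have $f(\theta')/\kappa\leq p(\theta,\theta')\leq\kappa f(\theta')$. The lower bound is Doeblin's condition: each step contracts total variation distances by a factor at most $1-1/\kappa$. There is therefore a unique stationary density $\varpi$, and $f/\kappa\leq\varpi\leq\kappa f$. In the stationary state the jumps have density $gW$, with
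\be
W(y)=\int_0^1\frac{\varpi(\theta)}{\Lambda(\theta)}f(\theta-y)\,d\theta.
\label{W}
\ee
This function is analytic and periodic, and it equals one if $f=1$. Since $F(y)=\int_0^1f(\theta)f(\theta-y)d\theta$ and $1/\kappa\leq\Lambda\leq\kappa$, Eq.~(\ref{sandwich}) follows.\\

Suppose that $W$ were constant in class I. As no $c_k$ vanishes, Eq.~(\ref{W}) would force $\varpi/\Lambda$ to be constant. Both functions have mean one, so $\varpi=\Lambda$. Stationarity would then give $\varpi(\theta')=f(\theta')\int K=f(\theta')$, hence $\Lambda=f$. The first Fourier coefficient of this identity reads $c_1\int g(y)e^{2\pi iy}dy=c_1$. This is impossible, because $c_1\neq0$ and $g$ is a probability density.\\

It remains to prove Eq.~(\ref{spectrum}) for the actual process. Let $\bar\psi$ be its right-hand side and let $\Psi(\theta)=\int\psi(y)q(\theta,y)dy$. By the contraction property, $U=\sum_{l\geq0}(p^l\Psi-\bar\psi)$ converges uniformly. It is continuous and solves $U-pU=\Psi-\bar\psi$. With $x_i=x_{i-1}-y_i$, define the bounded variables
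\be
B_i=\psi(y_i)-\bar\psi+U(\theta(x_i))-U(\theta(x_{i-1})).
\ee
Their conditional mean, given the past, is a function $\epsilon(x_{i-1})$. By Eq.~(\ref{onestep}), the limit points of $\epsilon(x)$ are values of $\Psi-\bar\psi+pU-U=0$. Hence $\epsilon(x)\to0$ as $x\to\infty$.

The sum $S_l=\sum_{i\leq\min(l,N)}[B_i-\epsilon(x_{i-1})]$ is a martingale with bounded increments. The $U$ terms telescope, so that
\be
\left|\frac1N\sum_{i=1}^N\psi(y_i)-\bar\psi\right|\leq\frac{|S_N|+2\max|U|}N+\sup_{x\geq x_*}|\epsilon(x)|.
\label{final}
\ee
The number $N$ is finite, as there are finitely many levels below $x_0$. It tends to infinity in probability, because the jumps are tight and $x_0-x_*\to\infty$. For any $\delta>0$ and any $l_0$, the Azuma-Hoeffding inequality gives
\be
{\rm Prob}(|S_N|>\delta N)\leq{\rm Prob}(N<l_0)+2\sum_{l\geq l_0}e^{-c\delta^2l}.
\ee
The right-hand side of Eq.~(\ref{final}) therefore tends to zero in probability, which proves Theorem 2.\\

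The same argument applies when $\psi$ also depends on the emitted species. A species with Hawking spectrum $g_s$ then has spectrum $g_sW$, with the same $W$. One may also take $x_0-x_*\ll x_0$. The temperature is then constant during the observation and, by Eq.~(\ref{energy}), the pattern is periodic in energy, with spacing
\be
\Delta\omega=\pi\gamma T_H=\frac{\gamma}{8M}.
\label{spacing}
\ee

\subsection{Line profile}

For the Fermi model of \cite{GNP}, Eq.~(\ref{ck}) contains no free parameter:
\be
c_k=\prod_{n\geq2}\cos\left[\pi k\left(n-\sqrt{n^2-1}\right)\right].
\ee
For $k=1$, the first five factors are $0.6661$, $0.8582$, $0.9214$, $0.9501$ and $0.9654$. Expanding $\ln\cos$ and using $\sum_{n\geq7}d_n^2\simeq0.03854$, the remaining product is $e^{-0.191}$. Thus $c_1\simeq0.399$, and in the same way $|c_2|\simeq0.012$.

For the higher harmonics, we apply $\cos^2t\leq e^{-t^2}$, valid for $|t|\leq\pi/2$, to the factors with $n>k$. This gives $c_k^2\leq\exp[-\pi^2k^2/(4k+4)]$, whose sum over $k\geq3$ is below $0.0043$. Consequently,
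\be
\left|F(y)-1-0.319\cos2\pi y\right|<0.01.
\ee

The functions $W$ and $F$ are very close for the usual values of $\gamma$. For the envelope $g\propto y^2e^{-\pi\gamma y}$ used in \cite{BCNP}, the Fourier coefficients of $K$ are $(1+2ik/\gamma)^{-3}$, so $|K-1|<0.31\gamma^3$. This gives $\kappa^2<1.01$ for $\gamma=0.2$ and $\kappa^2<1.083$ for all $\gamma\leq0.4$. Within these bounds, the large-mass spectrum is
\be
\frac{dN}{d\omega}\simeq\left(\frac{dN}{d\omega}\right)_{\rm Hawking}\left[1+0.32\cos\frac{2\omega}{\gamma T_H}\right].
\ee
The lines are broad but strong: Eq.~(\ref{sandwich}) guarantees $W(0)/W(1/2)>1.6$ for $\gamma\leq0.4$.

For the Boltzmann model of \cite{GNP}, $|c_1|=\exp(-2\sum\sin^2\pi d_n)\simeq0.048$. The spacing is the same, but the amplitude of $F$ is only about $0.5\%$.

\subsection{Detection}

The envelope of the spectrum determines $T_H$, and Eq.~(\ref{spacing}) then determines $\gamma$. For $M=10^{15}$~g and $\gamma=0.3$, the spacing is about 10~MeV.

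The required number of photons can be roughly estimated. A Gaussian resolution $\delta\omega$ reduces the first harmonic by $\exp[-2(\delta\omega/\gamma T_H)^2]$. For $\gamma=0.3$ and $\delta\omega=0.1\,T_H$, about 2\% of the energy of the photon peak, this factor is $0.8$. The sample mean of $\cos(2\omega/\gamma T_H)$ is then close to $0.8\,c_1^2\simeq0.13$ in the Fermi model. For $N$ photons drawn from a smooth spectrum, it fluctuates around zero by $(2N)^{-1/2}$. At a given trial spacing and without background, about $10^3$ primary photons thus give a five standard deviation signal, independently of the mass.\\

Our results share the idealizations of \cite{GNP,BCNP}. The BH does not rotate, no closure constraint is imposed on the punctures, and the natural widths of the levels are neglected. The transition rule is an assumption of the global perspective, and the statistics of the punctures has not been derived from the full theory. The persistent lines are therefore a prediction of class I, not of every LQG model.

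\section{Conclusion}

A quasi-continuous area spectrum does not imply a featureless Hawking radiation. For holographic models, we have established the following:

\begin{itemize}
\item First, the line structure of the global perspective need not be confined to the last stages of the evaporation. In class I it persists at arbitrarily large mass, for any $\gamma$ and without a locality hypothesis.

\item Second, the spacing is $\pi\gamma T_H$ and the profile can be computed. For fermionic punctures, the modulation is close to 32\%.

\item Third, the area bands fade in the other two classes, at rates that we have determined. For fermions with $2j+1$ sublevels and $\zeta=1$, the visibility $V_1$ decreases as $M^{-\pi^2/12}$. For the bosonic model simulated previously, it decreases exponentially in $\sqrt M$, in agreement with the continuous background found there.

\item Fourth, the radiation of a large BH is sensitive at leading order to the statistics of the punctures, although its entropy is not.
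\end{itemize}

The next step would be to include natural line widths and the closure constraint.

\end{document}
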